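\documentclass[preprint,12pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quasinormal modes of semiclassical charged black holes beyond the large mass approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the one-loop shift of the high multipole gravitational and electromagnetic quasinormal frequencies of a Reissner-Nordstr\"om black hole due to neutral scalar, spinor and vector fields of arbitrary mass. The result resums the Schwinger-DeWitt expansion and has an imaginary part that this expansion misses. The extra damping is a series of positive terms and grows linearly with the multipole number. In these modes the semiclassical black hole is therefore a worse oscillator than the classical one, for every charge and field content. For a test scalar field and heavy quantum fields we find the change of the eikonal quality factor in closed form. It is negative for every field content when $Q/M\geq0.86$.
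\end{abstract}

\maketitle

\section{Introduction}

In the absence of a quantum theory of gravity, the semiclassical Einstein equations are the main tool for studying how quantum matter affects a black hole. Quasinormal frequencies are natural quantities to examine, because classically they are fixed by the mass, charge and spin. One would like to know whether vacuum polarization makes a black hole ring better or worse, as measured by the quality factor $\mathcal Q={\rm Re}\,\omega/(2|{\rm Im}\,\omega|)$.

Fernandez Piedra and de Oliveira \cite{PO} studied this question for a test scalar field on a Reissner-Nordstr\"om black hole dressed by very massive scalar, spinor and vector fields. From WKB calculations for the multipoles $L=0,1$ at $Q/M=0.95$ they concluded that the dressed black hole is the better oscillator. Later authors treated test fields in cubic gravity \cite{Mat20}, gravitational and electromagnetic modes with local corrections to the action \cite{EFT}, and the eikonal limit of such theories \cite{Kanai}. Melville proposed that causality limits any increase of the mode lifetimes \cite{Melville}. These calculations use a truncated derivative expansion, which for fields of mass $m$ fails at $L\sim m^2M^2$, as Juliano and Trincherini have stressed \cite{JT}.

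Two known ideas allow us to go past this limit. Hollowood and Shore showed that vacuum polarization at high frequency depends only on the Penrose limit of the ray, and that it can have a nonperturbative imaginary part \cite{HS}. Stanley and Hollowood applied this to a graviton with a scalar loop and no electromagnetic mixing \cite{SH}, which is the closest earlier calculation to ours. Separately, eikonal quasinormal modes are known to be the resonances of the Penrose limit of the circular photon orbit \cite{Penrose}. String corrections to this spectrum were recently computed in \cite{Sheta}.

In this paper we compute the scalar, spinor and vector loops on the photon orbit of a charged black hole, including graviton-photon mixing. This gives the quasinormal frequencies for any field mass, Eqs.~(\ref{main}) and (\ref{sigma}), and shows that the extra damping is always positive, Eq.~(\ref{damping}). In Section II we collect the results needed from the large mass approximation. In Section III we solve the test field problem of \cite{PO} at large $L$ for all charges. Section IV describes the perturbations of the black hole itself, and Section V their vacuum polarization. In Section VI we obtain the quality factor and check the result against the local effective action. Section VII contains the concluding remarks.

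We work to first order in the matter loops and to leading order in $1/L$, at fixed overtone number $n$. The mass $M$ and charge $0\le Q\le M$ are measured at infinity. We use the sign conventions of Misner, Thorne and Wheeler, with $\hbar=c=G=1$.

\section{Renormalized stress energy tensor in the large mass limit}

We consider $N_j$ free neutral fields of mass $m_j$ and spin $j=0,\frac12,1$, namely real scalars with curvature coupling $\xi$, Majorana spinors and Proca fields. As in \cite{PO}, the first three Schwinger-DeWitt coefficients are absorbed in the classical action, so that the renormalized effective action vanishes as $m\to\infty$. Its leading term is \cite{Avr,Mat}
\begin{align}
192\pi^2m^2\mathfrak L_{ren}={}&d_1R_{\mu\nu}\Box R^{\mu\nu}+d_2R^{\mu\nu}R^{\rho\sigma}R_{\mu\rho\nu\sigma}+d_3R_{\mu\nu}R^{\mu}{}_{\lambda\rho\sigma}R^{\nu\lambda\rho\sigma}\nonumber\\
&+d_4R_{\mu\nu}{}^{\rho\sigma}R_{\rho\sigma}{}^{\lambda\tau}R_{\lambda\tau}{}^{\mu\nu}+\dots,
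\end{align}
where $(d_1,d_2,d_3,d_4)$ equals, for $j=0,\frac12,1$ respectively,
\[
\left(\tfrac1{140},\tfrac2{315},\tfrac1{1260},\tfrac{17}{7560}\right),\quad
\left(\tfrac1{28},\tfrac{47}{1260},\tfrac{19}{1260},\tfrac{29}{7560}\right),\quad
\left(\tfrac9{28},-\tfrac{19}{105},\tfrac{61}{140},-\tfrac{67}{2520}\right).
\]
The dots stand for the cube of the Ricci tensor, the other cubic Riemann invariant, and terms with a factor $R$. Only the last depend on $\xi$.

We split the curvature into the Weyl tensor $C$, the traceless Ricci tensor $S$, and $R$. The $CCS$ invariant vanishes in four dimensions, and the omitted terms contain no $CSS$ part. Hence
\begin{equation}
192\pi^2m^2\mathfrak L_{ren}=d_1S_{\mu\nu}\Box S^{\mu\nu}+d_*C^{\mu\rho\nu\sigma}S_{\mu\nu}S_{\rho\sigma}+\dots,\qquad d_*=d_2+2d_3+6d_4,
\label{lag}
\end{equation}
where the dots now stand for $C^3$, $S^3$ and terms with a factor $R$. We shall need the combination
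\begin{equation}
K_j=420\,(d_*-d_1)=6,\ 23,\ 88\qquad(j=0,\tfrac12,1).
\label{K}
\end{equation}

On the Reissner-Nordstr\"om background put $u=M/r$, $v=Q^2/r^2$ and $f=1-2u+v$. The stress tensor found in \cite{AHS,Mat} is $(\pi^2n_jm_j^2r^6)^{-1}$ times the polynomials of Table~\ref{tab}, with $n_j=30240,\ 40320,\ 10080$. We follow \cite{Mat}, since the sign of the spinor $T^t_t$ and one coefficient of the vector $T^t_t$ are misprinted in \cite{PO}.

\begin{table}[h]
\begin{tabular}{|cc|rrrrrrrr|}
\hline
$j$&&$v$&$u^2$&$uv$&$v^2$&$u^3$&$u^2v$&$uv^2$&$v^3$\\ \hline
&$T^t_t$&$810$&$-855$&$-1152$&$-202$&$1878$&$-2307$&$3084$&$-1248$\\
$0$&$T^r_r$&$162$&$315$&$-1488$&$842$&$-462$&$2127$&$-1932$&$444$\\
&$T^\theta_\theta$&$-486$&$-945$&$4884$&$-3044$&$2202$&$-9909$&$10356$&$-3066$\\ \hline
&$T^t_t$&$5400$&$-1080$&$-22464$&$10544$&$2384$&$21832$&$-21496$&$4917$\\
$\frac12$&$T^r_r$&$1080$&$504$&$-6336$&$3560$&$-784$&$8440$&$-8680$&$2253$\\
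&$T^\theta_\theta$&$-3240$&$-1512$&$20016$&$-12080$&$3536$&$-30808$&$33984$&$-9933$\\ \hline
&$T^t_t$&$12150$&$1665$&$-69024$&$41854$&$-3666$&$93537$&$-107516$&$31057$\\
$1$&$T^r_r$&$2430$&$-693$&$-10448$&$6442$&$1050$&$12907$&$-16996$&$5365$\\
&$T^\theta_\theta$&$-7290$&$2079$&$31708$&$-20908$&$-4854$&$-30881$&$44068$&$-13979$\\ \hline
\end{tabular}
\caption{\it Coefficients of the stress energy tensor, with $\xi=1/6$ for the scalar.}
\label{tab}
\end{table}

\section{Semiclassical solution and scalar quasinormal modes}

For the metric $ds^2=-A\,dt^2+B\,dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)$, the $tt$ Einstein equation gives
\begin{equation}
\frac1B=f-8\pi r^2J,\qquad J=\frac1{r^3}\int_r^\infty r'^2\langle T^t_t\rangle\,dr'.
\end{equation}
Thus $J$ is obtained from $\langle T^t_t\rangle$ by dividing each monomial $u^av^b$ by $3+a+2b$.

At large $L$ the frequencies of a massless test scalar are \cite{eik}
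\begin{equation}
\omega=\left(L+\tfrac12\right)\Omega-i\left(n+\tfrac12\right)\lambda,\qquad
\Omega^2=\frac{A}{r^2},\qquad \lambda^2=-\frac{r^2}{2B}\left(\frac{A}{r^2}\right)'',
\end{equation}
evaluated at the photon orbit $r_c$, where $rA'=2A$. Substituting this condition in the Einstein tensor gives two exact relations at $r_c$ (see \cite{Igata} for the second),
\begin{equation}
\frac3B-1=r^2G^r_r,\qquad \frac{\lambda^2}{\Omega^2}=1-r^2\left(G^\theta_\theta-G^t_t\right).
\end{equation}
With the electromagnetic and quantum sources they become
\begin{equation}
2-6u+4v=8\pi r^2\left(\langle T^r_r\rangle+3J\right),\qquad
\frac{\lambda^2}{\Omega^2}=1-2v-8\pi r^2\langle T^\theta_\theta-T^t_t\rangle.
\label{ring}
\end{equation}

From now on $v$ denotes its classical value at $r_c$, which runs from $0$ to $1/4$. Classically
\begin{equation}
u=\frac{1+2v}3,\qquad \frac QM=\frac{3\sqrt v}{1+2v},\qquad \Omega^2=\frac{1-v}{3r_c^2},\qquad\lambda^2=(1-2v)\Omega^2.
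\end{equation}
The first equation in (\ref{ring}) gives $\delta r_c/r_c=4\pi r_c^2(\langle T^r_r\rangle+3J)/(1-2v)$. Since $\mathcal Q\propto\Omega/\lambda$, the second gives
\begin{equation}
\frac{\delta\mathcal Q}{\mathcal Q}=\frac{4\pi r_c^2}{(1-2v)^2}\Big[(1-2v)\langle T^\theta_\theta-T^t_t\rangle-2v\left(\langle T^r_r\rangle+3J\right)\Big].
\end{equation}

This does not depend on $\xi$. On a background with $R=0$, a term $RY$ in the Lagrangian produces a source proportional to $(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box-R_{\mu\nu})Y$. The linearized Einstein-Maxwell equations with this source are solved by $\delta g_{\mu\nu}\propto Yg_{\mu\nu}$, which leaves null geodesics unchanged.

Inserting Table~\ref{tab} we obtain
\begin{equation}
\frac{\delta\mathcal Q}{\mathcal Q}=\frac1{158760\,\pi r_c^4(1-2v)^2}\sum_j\frac{N_j}{m_j^2}\,\Pi_j(v),
\label{test}
\end{equation}
\begin{align*}
\Pi_0&=42-1932v+6630v^2-8757v^3+3966v^4,\\
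\Pi_{1/2}&=-84-3976v+11142v^2-12159v^3+4906v^4,\\
\Pi_1&=126+13804v-148278v^2+285201v^3-151174v^4.
\end{align*}
On $0\le v\le1/4$ we have $\Pi_{1/2}<0$, because each positive term is dominated by the negative term before it. Both $\Pi_0$ and $\Pi_1$ are positive at $v=0$ and negative at $v=1/4$. Each has exactly one zero, since $\Pi_0$ is convex and $\Pi_1/v$ is decreasing. The zeros are $v\simeq0.0236$ and $v\simeq0.1298$.

Thus spinors always lower the quality factor, scalars raise it only for $Q/M<0.44$, and vectors only for $Q/M<0.858$. Above the last value every field content lowers it. The same holds for Dirac and Maxwell test fields, which have the same eikonal limit.

For the parameters of \cite{PO} ($Q/M=0.95$, $M=100$, $m_j=1/10$, $N_j=10$), Eq.~(\ref{test}) gives $-3.7\times10^{-9}$. The formula does not cover the modes $L=0,1$ tabulated there, but that table is not evidence for the opposite sign. Its relative shifts for $L=0$ are of order one and are the same for $M=100$, $120$ and $150$, whereas the relative correction to the metric scales as $M^{-4}$.

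\section{Gravitational and electromagnetic perturbations}

A test field feels the quantum fields only through the background. An oscillation of the black hole also perturbs $\langle T_{\mu\nu}\rangle$, and at large $L$ this is the dominant effect on $\mathcal Q$.

By spherical symmetry we may take the azimuthal number equal to $L$. Put
\begin{equation}
r=r_c+\sqrt{f(r_c)}\,x^1,\qquad\theta=\frac\pi2+\frac{x^2}{r_c},\qquad\phi=\Omega t+\frac y{\Omega r_c^2},\qquad p=\frac L{\Omega r_c^2},
\end{equation}
so that $e^{-i\omega t+iL\phi}=e^{-i(\omega-L\Omega)t+ipy}$. The mode varies on the scales $x^i\sim L^{-1/2}$ and $y\sim L^{-1}$. On these scales the background tends to the plane wave \cite{Penrose}
\begin{equation}
ds^2=2\,dt\,dy+H\,dt^2+dx^idx^i,\quad H=\lambda^2(x^1)^2-\Omega^2(x^2)^2,\quad F=E\,dx^1\wedge dt,
\label{pw}
\end{equation}
with $E=\sqrt v\,\Omega$ and $\Omega^2-\lambda^2=2E^2$. On functions proportional to $e^{ipy}$,
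\begin{equation}
\Box=2p\,(i\partial_t-\mathcal H_p),\qquad \mathcal H_p=-\frac{\partial_i\partial_i}{2p}-\frac p2H.
\label{box}
\end{equation}
The operator $\mathcal H_p$ describes an ordinary oscillator in $x^2$ and an inverted one in $x^1$. The ground state of the first and the outgoing states of the second give the eigenvalues $\Omega/2-i(n+\frac12)\lambda$. We therefore write
\begin{equation}
\omega=\left(L+\tfrac12\right)\Omega-i\left(n+\tfrac12\right)\lambda+z,
\end{equation}
so that $\Box=2pz$ on the mode.

Let $h_{\mu\nu}$ and $a_\mu$ be the perturbations of the metric and of the electromagnetic potential, in the gauge $h_{y\mu}=a_y=0$. The $y\mu$ components of the perturbed Maxwell stress tensor then vanish. The corresponding Einstein equations, $\partial_y(\nabla^\rho h_{\rho\mu}-\nabla_\mu h^\rho_\rho)=0$, make $h_{\mu\nu}$ traceless and transverse. They determine $h_{t\mu}$ through $\partial_yh_{t\mu}+\partial_ih_{i\mu}=0$, as in flat space.

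With $h_{11}=-h_{22}=\sqrt{16\pi}\,\chi_1$, $h_{12}=\sqrt{16\pi}\,\chi_2$ and $a_i=\sqrt{4\pi}\,\psi_i$, the fields are canonically normalized and the remaining equations are
\begin{equation}
\Box\chi_i=2E\,\partial_y\psi_i,\qquad\Box\psi_i=-2E\,\partial_y\chi_i.
\label{mix}
\end{equation}
Here $i=1$ is the polar sector, which we label $P=+1$, and $i=2$ is the axial sector, $P=-1$. In each sector $z=\pm E$, in agreement with the large $L$ limit of Moncrief's potentials \cite{Moncrief}.

Neutral quantum fields couple only to $h_{\mu\nu}$. We show in the next section that their effect is to replace $\Box\chi_i$ by $(\Box-2p\Sigma)\chi_i$, where $\Sigma=\sum_jN_j\Sigma_j(z)$ does not depend on $n$. Then (\ref{mix}) gives $z(z-\Sigma)=E^2$, and to first order
\begin{equation}
\delta\omega=L\,\delta\Omega+\vartheta\sum_jN_j\Sigma_j(z),\qquad
(\vartheta,z)=\begin{cases}(\frac12,\pm E),&Q\neq0,\\ (1,0),&Q=0.\end{cases}
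\label{main}
\end{equation}
The limit is taken at fixed $Q$, and for $Q=0$ the formula refers to the gravitational modes.

The real term $L\,\delta\Omega$ comes from the correction to the background, which we treat as static during the ringing. For light fields this correction depends on the quantum state. It changes ${\rm Im}\,\omega$ and $\ln\mathcal Q$ only by amounts independent of $L$.

\section{Vacuum polarization for quantum fields of arbitrary mass}

We let $L\to\infty$ with $m^2r_c^2/L$ bounded, which includes any fixed mass. The response of $\langle T_{\mu\nu}\rangle$ describes the creation and reabsorption of a pair. At leading order the two momenta are null and future directed, and their sum is the null momentum of the mode. They are therefore parallel, so the pair follows the photon orbit and the loop can be computed in the geometry (\ref{pw}), as in \cite{HS,SH}.

The two quanta carry momenta $\zeta p$ and $\bar\zeta p$ conjugate to $y$, with $\bar\zeta=1-\zeta$ and $0<\zeta<1$. Except in end point intervals of length $O(1/L)$, both momenta are large. All Hadamard states agree at large momenta, so we use the vacuum of the plane wave.

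By (\ref{box}), a quantum of momentum $\zeta p$ has Hamiltonian $\mathcal H_{\zeta p}+m^2/(2\zeta p)$. Since $H$ is quadratic, the Hamiltonian of the pair separates into center of mass and relative parts,
\begin{equation}
\mathcal H_p+\mathcal H_\mu+b,\qquad \eta=\zeta\bar\zeta,\qquad\mu=\eta p,\qquad b=\frac{m^2}{2\mu}.
\end{equation}
We call the relative transverse position $\rho_i$ and its conjugate momentum $k_i$.

\subsection{Pair creation amplitudes}

The interaction $\frac12h^{\mu\nu}T_{\mu\nu}$ involves only the components of $T_{\mu\nu}$ with indices $y,1,2$. Terms proportional to $g_{\mu\nu}$ or to $\xi$ drop out, because $h_{\mu\nu}$ is transverse and traceless and $h^{\mu\nu}R_{\mu\nu}=0$. Written in terms of independent fields, the interaction does not contain $H$:

(i) For the scalar it is $\frac12h^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi$, with no $t$ derivative.

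(ii) For the spinor the spin connection has only a $t$ component. The constraint that fixes the dependent half of the field is the flat one, and the independent half obeys $\Box=m^2$.

(iii) For the Proca field write $V_\mu=W_\mu+\partial_\mu\varphi/m$ with $W_y=0$. The field equations give $\Box=m^2$ on $W_i$ and $\varphi$, together with $\partial_yW_t+\partial_iW_i=-m\varphi$. In a null frame, $H$ enters the field strength only through $(\partial_t-\frac12H\partial_y)W_i$, which equals $(2\partial_y)^{-1}(m^2-\partial_k\partial_k)W_i$.

The amplitudes are thus those of flat space. By invariance under the null rotations that fix $\ell=\partial_y$, they depend only on $\zeta$ and $k_i$. They act as the identity on the center of mass wave function, which is why $\Sigma$ does not depend on $n$.

Let $\varepsilon=(1,i)/\sqrt2$ and $\kappa=k_1+ik_2$. Take first $h_{ij}=\sqrt{32\pi}\,\chi\,\varepsilon_i\varepsilon_j$, and write the amplitude as $\sqrt{8\pi}\,\mathcal M$. Let the quanta have four-momenta $q,q'$ with transverse parts $k,-k$. Up to phases, the three stress tensors give
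\begin{align}
\mathcal M_0&=\kappa^2,\qquad \mathcal M_{1/2}=\frac{\kappa}{\sqrt2}\,\varepsilon_i\,\bar{\mathsf u}(q)\gamma^i\mathsf v(q'),\\
\mathcal M_1&=\kappa^2\,e\cdot e'+\sqrt2\,\kappa\big[(\varepsilon\cdot e')(e\cdot q')-(\varepsilon\cdot e)(e'\cdot q)\big]+\frac{k^2+m^2}{\eta}(\varepsilon\cdot e)(\varepsilon\cdot e').\nonumber
\end{align}
For opposite helicities the spinor current is $\sqrt{2/\eta}\,(\bar\zeta\kappa\bar\varepsilon^i-\zeta\bar\kappa\varepsilon^i)$ or its conjugate. For equal helicities it is $\sqrt{2/\eta}\,m\varepsilon^i$ or its conjugate \cite{LB}. The vector polarizations $e$ are $\varepsilon-\ell\,(\varepsilon\cdot q)/(\ell\cdot q)$, its conjugate, and $q/m+m\ell/(\ell\cdot q)$, and likewise for $e'$.

Substitution leaves the following nonzero amplitudes, up to the phases of the pair states:
\begin{equation}
\begin{array}{ll}
\text{helicities }(\sigma,-\sigma),\ \sigma=-j,\dots,j:&\quad\kappa^2(\bar\zeta/\zeta)^\sigma;\\
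\text{total helicity one, }j=\frac12:&\quad m\kappa/\sqrt\eta;\\
\text{total helicity one, }j=1:&\quad\sqrt2\,m\kappa/\zeta\ \text{ and }\ \sqrt2\,m\kappa/\bar\zeta;\\
\text{total helicity two, }j=1:&\quad m^2/\eta.
\end{array}
\end{equation}
The polarization $\bar\varepsilon_i\bar\varepsilon_j$ creates the same pair $(\sigma,-\sigma)$ with amplitude $(-1)^{2j}\bar\kappa^2(\zeta/\bar\zeta)^\sigma$, and the mirror images of the other pairs.

A mode of parity $P$ has polarization $(\varepsilon_i\varepsilon_j+P\bar\varepsilon_i\bar\varepsilon_j)/\sqrt2$. We use $\kappa^2=k_1^2-k_2^2+2ik_1k_2$ and drop terms odd in $k_2$, which do not contribute because $\mathcal H_\mu$ is even. The helicity sum is then
\begin{align}
\eta^2\sum\overline{\mathcal M(k)}\,\mathcal M(k')={}&(\alpha_j+P\nu_j\eta^2)(k_1^2-k_2^2)(k_1'^2-k_2'^2)\nonumber\\
&+4(\alpha_j-P\nu_j\eta^2)\,k_1k_2k_1'k_2'+\beta_jm^2\,k\cdot k'+\gamma_jm^4,
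\label{hel}
\end{align}
where $\alpha_j=\eta^2\sum_\sigma(\bar\zeta/\zeta)^{2\sigma}$ and $\nu_j=(-1)^{2j}(2j+1)$. Explicitly,
\begin{equation}
\begin{array}{c|cccc}
j&\alpha_j&\beta_j&\gamma_j&\nu_j\\ \hline
0&\eta^2&0&0&1\\
\frac12&\eta(1-2\eta)&\eta&0&-2\\
1&\ (1-\eta)(1-3\eta)\ &\ 2(1-2\eta)\ &1&3
\end{array}
\end{equation}

\subsection{The self-energy}

Second order perturbation theory, with the phase space measure $d\zeta\,d^2k/(16\pi^3\eta)$ and a factor $\frac12$ for identical particles, gives
\begin{equation}
\Sigma_j(z)=\frac1{4p}\int_0^1\frac{d\zeta}\mu\sum\langle\mathcal M|(z-b-\mathcal H_\mu+i0)^{-1}|\mathcal M\rangle+\text{contact terms}.
\label{pt}
\end{equation}
The scalar product is $\int d^2k/(2\pi)^2$. We write the resolvent as $-\int_0^{i\infty}d\tau\,e^{\tau(z-b-\mathcal H_\mu)}$ and use the oscillator kernel
\begin{equation}
\langle\rho|e^{-\tau\mathcal H_\mu}|\rho'\rangle=\frac{\mu\sqrt{s_1s_2}}{2\pi}\exp\Big[-\mu\sum_i\Big(\frac{c_i}2(\rho_i^2+\rho_i'^2)-s_i\rho_i\rho_i'\Big)\Big],
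\end{equation}
\[
s_1=\frac\lambda{\sin\lambda\tau},\quad c_1=\lambda\cot\lambda\tau,\quad s_2=\frac\Omega{\sinh\Omega\tau},\quad c_2=\Omega\coth\Omega\tau.
\]
The momenta in (\ref{hel}) act as derivatives at $\rho=\rho'=0$. They are evaluated by Wick's rule, with $k_ik_i'\to\mu s_i$ and $k_i^2,\,k_i'^2\to\mu c_i$. The result is
\[
\eta^2\sum\langle\mathcal M|e^{-\tau\mathcal H_\mu}|\mathcal M\rangle=\frac{4\mu^3}\pi\sum_Ig_Iw_I,
\]
where $I$ runs over four channels:
\begin{equation}
\begin{array}{ll}
w_0=\sqrt{s_1s_2},&g_0=\frac12\gamma_jb^2,\\
w_1=(s_1+s_2)\,w_0,&g_1=\frac14\beta_jb,\\
w_\times=s_1s_2\,w_0,&g_\times=\frac12(\alpha_j-P\nu_j\eta^2),\\
w_+=\left[\frac12(s_1^2+s_2^2)+\frac14(c_1-c_2)^2\right]w_0,\qquad&g_+=\frac12(\alpha_j+P\nu_j\eta^2).
\end{array}
\label{chan}
\end{equation}

To renormalize, let $\mathcal R$ remove the first three terms of the Laurent series in $\tau$ of $e^{z\tau}w_I$, counted from its leading power. After regularization, the removed terms depend on the mass only through $m^4$, $m^2$ and $1$, possibly multiplied by $\ln m$. The same is true of the contact terms and counterterms, which are local on a plane wave. No nonzero combination of such terms vanishes as $m\to\infty$, while the subtracted integral does. The renormalization condition of Section II therefore fixes
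\begin{equation}
\boxed{\ \Sigma_j(z)=-\frac p\pi\int_0^1d\zeta\int_0^{\infty e^{i\pi/4}}d\tau\;e^{-b\tau}\sum_Ig_I\,\mathcal R\left[e^{z\tau}w_I(\tau)\right].\ }
\label{sigma}
\end{equation}

We have rotated the contour into the first quadrant, where the integrand is analytic. The integral converges because $w_I=O(e^{-(\Omega{\rm Re}\,\tau+\lambda{\rm Im}\,\tau)/2})$ and $|z|\le\Omega/2$. The mass enters only through $b=m^2r_c^2\Omega/(2\eta L)$, and no expansion in it has been made. For $j=0$ and $z=0$ the kernel is that of \cite{SH}.

\section{Quasinormal frequencies and quality factor}

\subsection{The damping rate}

The integrand of (\ref{sigma}) is real for small positive $\tau$. The imaginary part of the $\tau$ integral is therefore $1/2i$ times the integral along the ray and its mirror image. Move this contour slightly to the right of the origin. The subtracted terms then give zero, since for them it can be closed to the right. What remains is
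\begin{equation}
\boxed{\ -{\rm Im}\,\Sigma_j(z)=p\int_0^1d\zeta\sum_Ig_I\,D_I(z-b),\ }\qquad
D_I(\epsilon)=\int\frac{d\tau}{2\pi i}\,e^{\epsilon\tau}w_I(\tau),
\label{damping}
\end{equation}
where the last integral can be taken along $\tau=\pi/2\lambda+is$ with $s$ real. On this line $\sin\lambda\tau=\cosh\lambda s$. We use
\[
s_2^{a'}=(2\Omega)^{a'}\sum_{l\ge0}\frac{(a')_l}{l!}e^{-(2l+a')\Omega\tau},\qquad
\int_{-\infty}^\infty\frac{e^{2i\lambda Ys}\,ds}{\cosh^a\lambda s}=\frac{2^{a-1}}{\lambda\Gamma(a)}\left|\Gamma\left(\tfrac a2+iY\right)\right|^2,
\]
with $(a')_l$ the Pochhammer symbol. The transform of $s_1^as_2^{a'}$ is then
\begin{equation}
D_{aa'}(\epsilon)=\frac{(2\lambda)^{a-1}(2\Omega)^{a'}}{2\pi\Gamma(a)}\sum_{l\ge0}\frac{(a')_l}{l!}\,e^{\pi Y_l}\left|\Gamma\left(\tfrac a2+iY_l\right)\right|^2,\qquad Y_l=\frac{\epsilon-(2l+a')\Omega}{2\lambda}.
\label{series}
\end{equation}

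Three of the densities are $D_0=D_{\frac12\frac12}$, $D_1=D_{\frac32\frac12}+D_{\frac12\frac32}$ and $D_\times=D_{\frac32\frac32}$. For the fourth, the relations $s_i'=-c_is_i$ and $c_i'=-s_i^2$ give
\[
w_+=(\partial_{\tau_1}-\partial_{\tau_2})^2\sqrt{s_1(\tau_1)s_2(\tau_2)}\,\Big|_{\tau_1=\tau_2=\tau}.
\]
Integrating by parts, $D_+$ is the series for $D_{\frac12\frac12}$ with its $l$-th term multiplied by $[\epsilon-(4l+1)\Omega]^2$.

All four densities are thus strictly positive for every real $\epsilon$. The weights $g_I$ are nonnegative, since pairing $\sigma$ with $-\sigma$ shows that $\alpha_j\ge(2j+1)\eta^2$. Moreover $g_++g_\times=\alpha_j>0$. We conclude that
\begin{equation}
{\rm Im}\,\Sigma_j<0
\end{equation}
for each spin, every mass and charge, both parities and both branches. Physically, the tidal field at the unstable orbit pulls the virtual pair apart, and the mode loses energy to real quanta.

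The real part of (\ref{main}) changes $\ln\mathcal Q$ by an amount that stays bounded as $L\to\infty$. The imaginary part is of order $L$ and dominates:
\begin{equation}
\frac{\delta\mathcal Q}{\mathcal Q}\simeq\frac{\vartheta}{(n+\frac12)\lambda}\sum_jN_j\,{\rm Im}\,\Sigma_j(z)<0.
\label{worse}
\end{equation}

\subsection{Light fields or high multipoles}

Up to powers, $D_I(\epsilon)$ decays like $e^{\pi\epsilon/\lambda}$ as $\epsilon\to-\infty$. The integrand of (\ref{damping}) is therefore bounded, and for $L\gg m_j^2r_c^2$ we may set $b=0$. Using $\int\eta^2d\zeta=\frac1{30}$ and $\int\alpha_jd\zeta=\frac1{30},\frac3{30},\frac{13}{30}$, we find
\begin{equation}
-{\rm Im}\,\delta\omega=\frac{\vartheta L}{60\,\Omega r_c^2}\Big[(\mathcal C+P\mathcal N)D_+(z)+(\mathcal C-P\mathcal N)D_\times(z)\Big],
\label{light}
\end{equation}
\[
\mathcal C=N_0+3N_{1/2}+13N_1,\qquad\mathcal N=N_0-2N_{1/2}+3N_1.
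\]
The extra damping is linear in $L$ and independent of the masses, of $\xi$ and of $n$. The difference between the polar and axial rates is proportional to $\mathcal N$, the number of bosonic minus fermionic states.

For the Schwarzschild black hole the first two terms of each series give $D_+(0)\simeq0.252\,\Omega^2$ and $D_\times(0)\simeq0.034\,\Omega^2$, so that
\begin{equation}
-\frac{{\rm Im}\,\delta\omega}{{\rm Re}\,\omega}\simeq\frac{0.252\,(\mathcal C+P\mathcal N)+0.034\,(\mathcal C-P\mathcal N)}{540\,M^2}.
\end{equation}

\subsection{Heavy fields and comparison with the effective action}

Since $b\ge2m^2/p$, for $L\ll m^2r_c^2$ the damping (\ref{damping}) is of order
\begin{equation}
\exp\left[-\frac{2\pi m^2r_c^2}{L\sqrt{1-2v}}\right],
\end{equation}
up to powers. It is invisible at every order of the Schwinger-DeWitt expansion.

That expansion is recovered by expanding (\ref{sigma}) at small $\tau$. Up to relative order $\tau^4$,
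\[
w_{+,\times}=\frac{1-E^2\tau^2/2}{\tau^3},\qquad w_1=\frac{2(1-E^2\tau^2/3)}{\tau^2},\qquad w_0=\frac{1-E^2\tau^2/6}\tau.
\]
For $z^2=E^2$ the corresponding subtracted functions are $-z^3/3+O(\tau)$, $-z^3\tau/3+O(\tau^2)$ and $O(\tau^3)$. Hence
\begin{equation}
\Sigma_j\simeq\frac{p^2z^3}{6\pi m^2}\int_0^1\eta\,(4\alpha_j+\beta_j)\,d\zeta=\frac{p^2z^3}{1260\,\pi m^2}\times(6,\ 23,\ 88).
\label{lead}
\end{equation}

We now derive this term independently from (\ref{lag}). We do so for an arbitrary ray of angular momentum $L$. Its Penrose limit is (\ref{pw}), with $t$ an affine parameter on which $H$ and $E$ depend, and with $pE=QL/r^3$. Equations (\ref{mix}) still hold, so $\Box h_{ij}=2pz\,h_{ij}$ with $z=\pm E(t)$. The perturbed curvature satisfies
\[
\delta R=0,\qquad\delta S_{y\mu}=0,\qquad\delta S_{ij}=-pz\,h_{ij},\qquad\delta C_{yiyj}=\tfrac12p^2h_{ij},
\]
and in the background $S^{\mu\nu}=2z^2\ell^\mu\ell^\nu$.

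It follows that $S^3$ and the terms with a factor $R$ have no part quadratic in the perturbation. The quadratic part of $C^3$ is proportional to the real part of $\Psi_4(\delta\Psi_0\delta\Psi_2-\delta\Psi_1^2)$, where the Weyl scalar $\Psi_4$ depends only on $t$. The Bianchi identities give $(\delta\Psi_0,\delta\Psi_1,\delta\Psi_2)=(\partial_y^2X,\partial_y\bar\partial X,\bar\partial^2X)$ for some $X$, with $\bar\partial=\bar\varepsilon^i\partial_i$. This term is therefore a total derivative.

In $S\Box S$, the terms containing the background $S$ vanish or are total $y$ derivatives, because $h_{y\mu}=\delta S_{y\mu}=0$. The two surviving terms are
\begin{align*}
S_{\mu\nu}\Box S^{\mu\nu}&\to\delta S_{ij}\Box\,\delta S_{ij}=2(pz)^3h_{ij}h_{ij},\\
C^{\mu\rho\nu\sigma}S_{\mu\nu}S_{\rho\sigma}&\to2S^{yy}\,\delta C_{yiyj}\,\delta S_{ij}=-2(pz)^3h_{ij}h_{ij}.
\end{align*}
With $h_{ij}h_{ij}=32\pi\chi^2$ and $\mathfrak L_{ren}=-p\Sigma_j\chi^2$, this gives
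\begin{equation}
\Sigma_j=\frac{(d_*-d_1)\,p^2z^3}{3\pi m^2}=\frac{K_j\,p^2z^3}{1260\,\pi m^2}.
\label{local}
\end{equation}
By (\ref{K}), this agrees with (\ref{lead}) for all three spins. The loop calculation did not use the coefficients $d_i$, so the agreement tests its normalization, its helicity weights and its dependence on the curvature.

Because (\ref{local}) holds along every ray, it also gives the quality factor for $Q\ne0$ and $1\ll L\ll m_j^2r_c^2$. Each branch acquires an additional squared mass $p\Sigma$. The eikonal potential becomes $L^2U$, with
\begin{equation}
U=U_0(1+\Delta),\qquad U_0=\frac f{r^2},\qquad\Delta=\pm\frac{LQ^3}{1260\,\pi r^7}\sum_j\frac{N_jK_j}{m_j^2}.
\end{equation}
Let primes denote derivatives with respect to $1/r$. At the maximum of $U$ we have $\Omega^2=U$ and $\lambda^2/\Omega^2=-U''/[2(1+\Delta)^2]$. In units $r_c=1$,
\[
U_0=\tfrac13(1-v),\qquad U_0''=-2(1-2v),\qquad U_0'''=-4(1-4v),
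\]
and the maximum moves by $\delta(1/r)=-7\Delta U_0/U_0''$. Therefore
\begin{equation}
\frac{\delta\,{\rm Re}\,\omega}{{\rm Re}\,\omega}=\frac{\Delta(r_c)}2,\qquad
\frac{\delta\mathcal Q}{\mathcal Q}=\frac{\Delta(r_c)}2\left[1+\frac{14(1-v)^2}{3(1-2v)^2}\right].
\end{equation}
All $K_j$ are positive, so in this range the upper branch rings better and the lower branch worse, for any field content. For $L\gtrsim m_j^2r_c^2$, Eq.~(\ref{worse}) takes over and both branches ring worse.

\section{Concluding remarks}

We have obtained the effect of vacuum polarization on the eikonal quasinormal modes of a charged black hole, without assuming that the quantum fields are heavy. Within the large mass approximation the quality factor can change in either direction, and for test fields we found the charges at which the sign changes. Beyond that approximation the sign is universal. At sufficiently high multipoles, pair creation at the photon orbit makes the semiclassical black hole a worse oscillator in every mode of this family that perturbs the metric.

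The reduction to the plane wave is an asymptotic argument of the usual WKB type, and we have not bounded its remainder. The low multipoles and the slowly damped modes of nearly extremal black holes are not covered. First order perturbation theory requires $|\Sigma|$ to be small compared with the classical level spacings, which for $Q\sim M$ or $Q=0$ holds when $L\sum_jN_j\ll M^2$. As always in semiclassical gravity, graviton and photon loops are omitted, so the results are the terms proportional to the numbers of species. Including those loops, and treating charged quantum fields, are natural next steps.

\end{document}
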